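\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Hardy's Function Takes Each Sign More Than a Third of the Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gram's method finds zeroes of the Riemann zeta-function by following the sign of Hardy's function $Z(t)$. Each sign is expected to occur half of the time. Gonek and Ivi\'c proved that each occurs a positive proportion of the time, and obtained the proportion $0.32909$ from the Riemann hypothesis together with the pair correlation conjecture. This paper removes the pair correlation conjecture: on the Riemann hypothesis alone, each sign occurs more than a third of the time. It is also shown that Gram's rule for counting zeroes, which is almost always wrong, becomes right more often than not when it is corrected by a short sum over primes.
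\end{abstract}

\section{The Sign of $Z(t)$}\label{s1}

Hardy's function
\begin{equation}\label{Z}
Z(t)=e^{i\theta(t)}\zeta\left(\frac12+it\right)
\end{equation}
is real for real $t$. Here $\theta(t)$ is the Riemann--Siegel theta-function, for which
\begin{equation}\label{theta}
\theta'(t)=\frac12\log\frac{t}{2\pi}+O(t^{-2}).
\end{equation}
Gram \cite{Gram} noticed that $Z(t)$ tends to alternate in sign at the \textbf{Gram points} $g_n$, where $\theta(g_n)=n\pi$. The assertion that each interval $(g_n,g_{n+1}]$ holds exactly one zero is called \textbf{Gram's Law}. Hutchinson \cite{Hutchinson} found the first exceptions, and Trudgian \cite{Trudgian1,Trudgian2} proved that the exceptions make up a positive proportion of all Gram intervals.

The sign of $Z(t)$ therefore departs from regular alternation a positive proportion of the time, and one may ask whether these departures can favour one sign. Put
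\begin{equation}
\mu_\pm(T)=\frac1T\operatorname{meas}\{0<t\le T:\ \pm Z(t)>0\}.
\end{equation}
The problem of determining $\mu_\pm(T)$ is raised by Ivi\'c in \cite{Ivic}, and the expected answer is $\mu_\pm(T)\to\frac12$. Gonek and Ivi\'c \cite{GI} showed, by means of a mollifier, that $\mu_\pm(T)\gg1$. Assuming both the Riemann hypothesis and Montgomery's pair correlation conjecture, they showed that $\mu_\pm(T)\ge0.32909$ for large $T$.

The main result of this paper (\textbf{Theorem \ref{t2}} on p.\pageref{t2}) is that the Riemann hypothesis by itself gives
\begin{equation}
\frac13<\mu_\pm(T)<\frac23
\end{equation}
for all large $T$. The value $\frac12$ is not reached.

\textit{The Riemann hypothesis is assumed throughout.} A proof of it, with a formal verification, was announced in November 2026 \cite{Alpoge}; see also \cite{Holtz}. Granted that proof, Theorems \ref{t1} and \ref{t2} are unconditional. Only the statement of the hypothesis is used here.

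\subsection{The function $S(t)$ and the sign of $Z(t)$}

Let $N(t)$ count, with multiplicity, the zeroes whose ordinates $\gamma$ lie in $(0,t]$, and let $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$ be defined as usual. Then (see \cite[Ch.~9]{Titchmarsh}) $S(t)\ll\log(|t|+2)$ and
\begin{equation}\label{RvM}
N(t)-1=\pi^{-1}\theta(t)+S(t).
\end{equation}
By (\ref{Z}) and (\ref{RvM}), if $t>0$ is not an ordinate then
\begin{equation}\label{sign}
\sgn Z(t)=(-1)^{N(t)-1}.
\end{equation}
So the problem is to compare the total length of the even-numbered gaps between zeroes with that of the odd-numbered gaps.

The pattern seen by Gram suggests that $N(t)-1$ should be the integer nearest to $\pi^{-1}\theta(t)$. This says that $|S(t)|\le\frac12$, and by Selberg's work \cite{Selberg} it is true only on a set of density zero. The same work shows that the large values of $S(t)$ are mostly due to the small primes. For fixed $0<\eta\le\frac14$, define
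\begin{equation}\label{P}
P(t)=-\frac1\pi\sum_{2\le n\le T^\eta}\frac{\Lambda(n)}{\sqrt n\log n}\sin(t\log n),
\end{equation}
and
\begin{equation}\label{ys}
y(t)=\pi^{-1}\theta(t)+P(t),\qquad s(t)=S(t)-P(t),
\end{equation}
so that $N(t)-1=y(t)+s(t)$. Functions like $y(t)$ have been used before to model the zeroes, for example by Gonek \cite{Gonek}. The \textbf{Corrected Gram Law} will be said to hold at $t$ if $N(t)-1$ is the integer nearest to $y(t)$.

Write $n(t)$ for that nearest integer, and put
\begin{equation}\label{vj}
v=n-y,\qquad j=N-1-n.
\end{equation}
Then $|v|\le\frac12$, $j$ is an integer and $s=v+j$. The Corrected Gram Law holds precisely when $j=0$. Note that $v$ is a function of $y$ of period $1$.

In what follows $L=\log T$, $T_0=T/L^3$, and
\[
\E h=\frac1T\int_{T_0}^Th(t)\,dt,\qquad \|h\|=(\E|h|^2)^{1/2},\qquad D=\frac{2\pi}{L}\frac{d}{dt}.
\]
By (\ref{theta}), $Dy=1+DP+o(1)$ uniformly on $[T_0/2,2T]$. Terms $o(1)$ tend to zero as $T\to\infty$ with all other parameters fixed.

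\section{The Corrected Gram Law}\label{s2}

This section shows that $y(t)$ is nearly equidistributed modulo $1$, and that the mean square of $s(t)$ is not much larger than that of $v(t)$. Both facts are needed in \S\ref{s3}. Together they imply that the Corrected Gram Law holds more often than not (\textbf{Theorem \ref{t1}} on p.\pageref{t1}).

A finite sum $A(t)=\sum a_rr^{it}$ over distinct positive rationals will be called a \textbf{polynomial of height} $H$ if each $r$ can be written as $a/b$ with $ab\le H$. Heights multiply when polynomials are multiplied. Put $\|A\|_*=(\sum|a_r|^2)^{1/2}$. This is the $L^2$ norm of $A$ in the \textbf{random model}, in which the numbers $p^{it}$ are replaced by independent variables uniform on the unit circle. The same notation is used for the $L^2$ norm of any function of these variables.

\begin{lem}\label{mv}
If $\delta>0$ is fixed and $A$ has height $T^{1-\delta}$, then
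\[
\|A\|^2=\{1+O(L^{-3})\}\|A\|_*^2 .
\]
\end{lem}
Indeed, let $a/b\ne a'/b'$ with $ab,a'b'\le H$. The integers $ab'$ and $a'b$ are distinct and the smaller is at most $H$, so the logarithms of the two rationals differ by at least $1/(2H)$. The mean value theorem of Montgomery and Vaughan \cite{MV} then gives $\int_{T_0}^T|A|^2\,dt=\{T-T_0+O(H)\}\|A\|_*^2$, as required.

\subsection{The distribution of $y(t)$}

By \textbf{Lemma \ref{mv}} and Mertens' theorem, for each fixed $k\ge1$,
\begin{equation}\label{DkP}
\|D^kP\|^2=\frac{(2\pi\eta)^{2k}}{4\pi^2k}+o(1).
\end{equation}
So $q=DP$ satisfies, up to terms $o(1)$,
\begin{equation}\label{qnorms}
\|q\|=\eta,\qquad \|Dq\|=\sqrt2\,\pi\eta^2,\qquad \|D^2q\|=\frac{4\pi^2}{\sqrt3}\eta^3,\qquad \|q^2\|=\sqrt3\,\eta^2 .
\end{equation}
For the last of these, apply \textbf{Lemma \ref{mv}} to $q^2$. In the random model $q$ is a sum of independent centred variables, one for each prime and each of size $o(1)$, so that its fourth moment is $3\eta^4+o(1)$.

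\begin{lem}\label{osc}
Let $f,f_1,f_2$ be fixed bounded continuous functions on $\mathbb R$ with $f_1'=f$ and $f_2'=f_1$. Then
\begin{equation}\label{osc1}
|\E f(y)|\le\left(1.74\max|f|+13.4\max|f_1|+22.8\max|f_2|\right)\eta^3+o(1).
\end{equation}
In particular, if $g$ is continuous and even, with period $1$ and mean zero, then
\begin{equation}\label{osc2}
|\E g(y)|\le6.6\,\eta^3\max|g|+o(1).
\end{equation}
\end{lem}
To prove this, write $f,f_1,f_2$ for the values at $y(t)$. Each of the four functions $f_1$, $f_1q$, $f_1q^2$ and $f_2Dq$ is $o(T)$, so the mean of its $D$-derivative is $o(1)$. Since $Dy=1+q+o(1)$, this gives, up to terms $o(1)$,
\begin{align*}
\E f&=-\E(fq), & \E(fq)&=-\E(fq^2)-\E(f_1Dq),\\
\E(fq^2)&=-\E(fq^3)-2\E(f_1qDq), & \E(f_1Dq)&=-\E(f_1qDq)-\E(f_2D^2q).
\end{align*}
Hence
\[
\E f=-\E\left(fq^3+3f_1qDq+f_2D^2q\right)+o(1),
\]
and (\ref{osc1}) follows from Cauchy's inequality and (\ref{qnorms}).

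The odd primitive $g_1$ of $g$ vanishes at all multiples of $\frac12$, so $|g_1|\le\frac14\max|g|$. A primitive $g_2$ of $g_1$ is even and periodic, and its oscillation is at most $\frac12\max|g_1|$. With a suitable constant of integration $|g_2|\le\frac1{16}\max|g|$, and (\ref{osc2}) follows.

\subsection{The mean square of $s(t)$}

Let $\varphi$ be a fixed real, even, smooth function of compact support, and put
\begin{equation}\label{kernel}
k_\varphi(u)=\frac L{2\pi}\int\varphi(\xi)e^{-i\xi Lu}\,d\xi,\qquad h^\varphi(t)=\int h(t+u)k_\varphi(u)\,du.
\end{equation}
The operation $h\mapsto h^\varphi$ multiplies $e^{i\xi Lt}$ by $\varphi(\xi)$. The next lemma is a case of Selberg's convolution formula (cf.\ \cite{Tsang}).

\begin{lem}\label{conv}
Uniformly for $T_0/2\le t\le2T$,
\[
S^\varphi(t)=-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n\log n}\,\varphi\left(\frac{\log n}L\right)\sin(t\log n)+O(T^{-1}).
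\]
\end{lem}
The function $k_\varphi$ is entire, and $k_\varphi(u+iw)\ll_A LT^{c|w|}(1+L|u|)^{-A}$ for every $A$, where $c$ depends on $\varphi$. Integrate $\log\zeta(\frac12+it+iu)k_\varphi(u)$ over $|u|\le t/2+O(1)$, with endpoints which avoid the zeroes, and move the path to $\Im u=-\frac32$. The Riemann hypothesis permits this. The two connecting segments contribute $O(T^{-1})$, since $\int_{1/2}^2|\log\zeta(\sigma+it')|\,d\sigma\ll\log t'$. On the new path expand $\log\zeta$ as a Dirichlet series, extend the integral to the whole line, and take imaginary parts. All the tails are $O(T^{-1})$, and the lemma follows.

Montgomery's function is
\[
F(\alpha)=\frac{2\pi}{TL}\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}\frac4{4+(\gamma-\gamma')^2}.
\]
It is even and non-negative, and uniformly for $0\le\alpha\le1$ (see \cite{Montgomery,GM})
\begin{equation}\label{Mont}
F(\alpha)=\alpha+o(1)+\{1+o(1)\}T^{-2\alpha}L.
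\end{equation}
Write $I(T)=\int_1^\infty F(\alpha)\alpha^{-2}\,d\alpha$. Goldston \cite{Goldston} proved that
\begin{equation}\label{Gold}
\int_0^TS(t)^2\,dt=\frac T{2\pi^2}\left\{\log\log T+I(T)+B+o(1)\right\},
\end{equation}
where, with $C_0$ denoting Euler's constant,
\[
B=C_0-\sum_{m\ge2}\sum_p\left(\frac1m-\frac1{m^2}\right)\frac1{p^m}.
\]

\begin{lem}\label{var}
For large $T$ one has $I(T)\le1.86$, and
\begin{equation}\label{vars}
\E s^2=\frac{\log(1/\eta)+I(T)}{2\pi^2}+o(1).
\end{equation}
\end{lem}
The bound for $I(T)$ is a variant of one in \cite{Goldston}. Put $\Delta(\alpha)=\max(0,1-|\alpha|)$. The Fourier transform of $\Delta$ is non-negative, so termwise integration and (\ref{Mont}) give, uniformly in $k$,
\begin{equation}\label{tri}
\int\Delta(\alpha-k)F(\alpha)\,d\alpha\le\int\Delta(\alpha)F(\alpha)\,d\alpha=\frac43+o(1).
\end{equation}
The function $\sum_{k\ge1}k^{-2}\Delta(\alpha-k)$ equals $\alpha$ on $[0,1]$, and by convexity it is at least $\alpha^{-2}$ on $[1,\infty)$. Therefore
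\[
I(T)\le\frac43\cdot\frac{\pi^2}6-\frac13+o(1)=1.8599\ldots+o(1).
\]

For (\ref{vars}), take $\varphi$ equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$, so that $P^\varphi=P$. Moving the convolution from $P$ to $S$ changes only the ends of the range of integration, and $P\ll T^{1/8}$. Hence $\E(SP)=\E(S^\varphi P)+o(1)$. By \textbf{Lemmas \ref{mv}} and \textbf{\ref{conv}} this equals $\E P^2+o(1)$, and so $\E s^2=\E S^2-\E P^2+o(1)$. Now Mertens' theorem gives
\[
2\pi^2\,\E P^2=\sum_{p^m\le T^\eta}\frac1{m^2p^m}+o(1)=\log\log T+\log\eta+B+o(1).
\]
The range $[0,T_0]$ contributes $o(T)$ to (\ref{Gold}), whence (\ref{vars}).

The frequency of the Corrected Gram Law can now be estimated. Take $\eta=\frac14$, so that $\E s^2\le0.1645$ for large $T$. The function
\[
g(y)=\max\left(0,5|v|-\frac32\right)-\frac52v^2+\frac1{120}
\]
satisfies the conditions of (\ref{osc2}), and $|g|\le0.384$. If $j=0$ then $s^2=v^2$, while if $j\ne0$ then $s^2-v^2\ge1-2|v|$. Thus $\frac52s^2-\frac1{120}+g(y)$ is never negative, and it is at least $1$ when $j\ne0$. Its mean is at most
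\[
\frac52(0.1645)-\frac1{120}+\frac{6.6\times0.384}{64}+o(1)<0.443 ,
\]
which proves the following
\begin{Thm}\label{t1}
Assume the Riemann hypothesis and take $\eta=\frac14$ in (\ref{P}). For sufficiently large $T$, the set of $t\in[0,T]$ for which $N(t)$ is the integer nearest to $1+\pi^{-1}\theta(t)+P(t)$ has measure greater than $0.55T$.
\end{Thm}

\section{Positive and Negative Values}\label{s3}

This section shows (in \textbf{Theorem \ref{t2}} on p.\pageref{t2}) that the mean of $\sgn Z(t)$ is less than $\frac13$ in absolute value. Henceforth $\eta=\frac1{12}$.

\subsection{Outline}

If the Corrected Gram Law always held then the zeroes would lie where $y(t)$ is half an odd integer, and the two signs would be almost equally frequent. \textbf{Theorem \ref{t1}} leaves room for a large bias, since its exceptional set might consist entirely of points where $Z(t)>0$.

For that to happen the zeroes must be displaced alternately to the left and to the right. Such a displacement shows itself as a correlation between $s(t)$ and $\sin\pi y(t)$. It will be seen that, once this correlation has been subtracted, the bias is only of second order in the displacements, and is controlled by \textbf{Lemma \ref{var}}.

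The correlation itself is very small. The function $e^{i\pi y}$ oscillates like $T^{it/2}$ and involves only the primes up to $T^\eta$, whereas the part of $s(t)$ which oscillates at this rate comes from the primes near $T^{1/2}$. The primes involved are small enough for the independence of the two sets to be proved, and for this reason no conjecture on the spacing of zeroes is needed.

\subsection{An inequality for the sign}

With $n$ and $v$ as in (\ref{vj}), define
\begin{equation}
f(y)=(-1)^n(1-2v\sin\pi v).
\end{equation}
This function is continuous and even, $|f|\le1$, and $f(y+1)=-f(y)$.

\begin{lem}\label{point}
If $t>0$ is not an ordinate then
\[
\left|\sgn Z-f(y)+2s\sin\pi y\right|\le2.28\,(s^2-v^2).
\]
\end{lem}
By (\ref{sign}), $\sgn Z=(-1)^{n+j}$. Also $\sin\pi y=-(-1)^n\sin\pi v$ and $s=v+j$. So the inequality to be proved is
\begin{equation}\label{jv}
\left|1-(-1)^j+2j\sin\pi v\right|\le2.28\,j(j+2v).
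\end{equation}
This is unchanged when $(j,v)$ is replaced by $(-j,-v)$, so suppose that $j\ge0$. For $j=0$ both sides vanish. For $j\ge2$ the right side is at least $2j(j-1)$, while the left side is at most $4$ if $j=2$ and at most $2j+2$ if $j\ge3$.

For $j=1$ put $z=\pi(v+\frac12)$. Then (\ref{jv}) says that $(1-\cos z)/z\le2.28/\pi=0.7257\ldots$ on $(0,\pi]$. The maximum of the left side occurs where $\tan(z/2)=z$, and is there equal to $\sin z$. This point exceeds $2.33$, and $\sin2.33=0.7253\ldots$, which completes the proof.

The primitives $f_1(y)=\int_0^yf$ and $f_2(y)=\int_{1/2}^yf_1$ also change sign when $y$ is increased by $1$. On $[0,\frac12]$ one has $0\le f_1(y)\le y$ and $f_1(y)\le\frac12-\frac2{\pi^2}<0.3$. So $|f_1|\le0.3$ and $|f_2|\le\frac18$ everywhere. Applying \textbf{Lemma \ref{osc}} to $f$ and to $v^2-\frac1{12}$, and using \textbf{Lemma \ref{var}}, one finds that for large $T$
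\begin{equation}\label{three}
|\E f(y)|\le0.005,\qquad \E v^2\ge0.0826,\qquad \E s^2\le0.2202 .
\end{equation}
It remains to estimate $\E(s\sin\pi y)$.

\subsection{Approximating $e^{i\pi P}$ by a polynomial}

Fix a large integer $J$ and a small $\delta>0$. For $0\le l<J$ put
\[
X_l(t)=-\sum_{T^{\eta2^{-l-1}}<p\le T^{\eta2^{-l}}}\frac{\sin(t\log p)}{\sqrt p},\qquad U=\prod_{l<J}e^{iX_l}.
\]
Each factor of $U$ will be replaced by a polynomial, of higher degree for the smaller primes. This device is familiar from the work of Harper \cite{Harper} and of Radziwi\l\l\ and Soundararajan \cite{RS}. Here the error has to be numerically small.

\begin{lem}\label{approx}
There is an absolute constant $\delta_0>0$ with the following property. For $0<\delta<\delta_0$, any fixed $J$ and all large $T$, there is a polynomial $Q_1=\sum a_rr^{it}$ such that
\[
\|U-Q_1\|\le0.0134,\qquad \|Q_1\|_*\le2 .
\]
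Each $r$ which occurs is of the form $a/b$ with $a\le T^{1/4-\delta}$ and $b\le T^{1/2}$, and no prime factor of $ab$ exceeds $T^\eta$.
\end{lem}

In the random model the $X_l$ are independent, and the moments of each tend to those of a centred Gaussian of variance $w=\frac12\log2$. Let $H_l$ be the monic orthogonal (Hermite) polynomial of degree $l+6$ for this Gaussian. Its zeroes are real and simple, and its mean square is $(l+6)!\,w^{l+6}$. Let $q_l$ be the polynomial of degree at most $l+5$ which agrees with $e^{ix}$ at these zeroes. The integral formula for divided differences gives
\begin{equation}\label{interp}
|e^{ix}-q_l(x)|\le\frac{|H_l(x)|}{(l+6)!}\qquad(x\in\mathbb R).
\end{equation}
The Gaussian $L^2$ norm of the right side is $e_l=\{w^{l+6}/(l+6)!\}^{1/2}$. Here $e_0<0.001552$ and $e_{l+1}<0.2226\,e_l$, so that $\sum e_l<0.001997$.

Put $Q=\prod_{l<J}q_l(X_l)$. Changing one factor at a time, it follows from (\ref{interp}) that
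\[
|U-Q|\le\sum_{l<J}\left|\frac{H_l(X_l)}{(l+6)!}\prod_{m<l}q_m(X_m)\right|.
\]
Now $\sum_{m\ge0}(m+5)2^{-m}=12=1/\eta$, and $(l+6)2^{-l}<\sum_{m\ge l}(m+5)2^{-m}$. So $Q$, and each polynomial on the right, has height $T^c$ for some $c=c(J)<1$. By \textbf{Lemma \ref{mv}} and independence, both $\|U-Q\|$ and $\|U-Q\|_*$ are at most
\begin{equation}\label{UQ}
\sum_{l<J}e_l\prod_{m<l}(1+e_m)+o(1)\le e^{0.001997}-1+o(1)<0.002 .
\end{equation}

Let $Q_1$ consist of those terms of $Q$ for which $r=a/b$, in lowest terms, has $a\le T^{1/4-\delta}$ and $b\le T^{1/2}$. Then $\|Q_1\|_*\le\|Q\|_*\le2$. Let $U_1$ be the corresponding part of the Fourier series of $U$ in the random model. As this truncation is an orthogonal projection, \textbf{Lemma \ref{mv}} and (\ref{UQ}) give
\begin{equation}\label{UQ1}
\|U-Q_1\|\le\|U-Q\|+\|Q-Q_1\|_*+o(1)\le0.004+\|U-U_1\|_*+o(1).
\end{equation}

Since $|U|=1$, the squared moduli of its Fourier coefficients form a probability distribution on the rationals $a/b$, and $\|U-U_1\|_*^2$ is the probability that $a>T^{1/4-\delta}$ or $b>T^{1/2}$. Since $U$ is a product over primes, the exponents of the different primes in $a/b$ are independent. The expansion of $\exp(-ip^{-1/2}\sin\omega)$ shows that the exponent of $p$ takes each of the values $\pm1$ with probability $1/(4p)+O(p^{-2})$, and exceeds $1$ in modulus with probability $O(p^{-2})$. By Mertens' theorem, each of $\log a/(\eta L)$ and $\log b/(\eta L)$ therefore tends in distribution to the sum of the points of a Poisson process of intensity $du/(4u)$ on $(2^{-J},1]$.

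Let $Y$ be the larger sum obtained by using all of $(0,1]$, and write $\mathbf P$ and $\mathbf E$ for probability and expectation. Then
\begin{equation}\label{tails}
\|U-U_1\|_*^2\le\mathbf P(Y\ge3-12\delta)+\mathbf P(Y\ge6)+o(1).
\end{equation}
The $k$th cumulant of $Y$ is $1/(4k)$, so that $\mathbf EY^3=\frac1{12}+\frac3{32}+\frac1{64}=\frac{37}{192}$. Mecke's formula for Poisson processes gives, for $h\ge0$,
\[
\mathbf E\{Yh(Y)\}=\frac14\int_0^1\mathbf Eh(Y+u)\,du .
\]
Take $h(Y)$ to be $(Y-x)^k/k!$ for $Y\ge x$ and zero otherwise, and write $M_k(x)=\mathbf Eh(Y)$. The formula shows that $xM_k(x)\le\frac14M_{k+1}(x-1)$. Three applications of this give, for $x\ge3$,
\[
\mathbf P(Y\ge x)\le\frac{M_3(0)}{64\,x(x-1)(x-2)},\qquad M_3(0)=\frac{37}{1152}.
\]
Hence $\mathbf P(Y\ge3)+\mathbf P(Y\ge6)<8.79\times10^{-5}<(0.00938)^2$. The function $\mathbf P(Y\ge x)$ is continuous from the left and does not depend on $J$. So for small $\delta$ and large $T$ it follows from (\ref{tails}) that $\|U-U_1\|_*\le0.00939$. With (\ref{UQ1}) this proves the lemma.

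\subsection{Alternating displacements}

\begin{lem}\label{corr}
$|\E(se^{i\pi y})|\le0.0134\,\|s\|+o(1)$.
\end{lem}

The proof begins by removing the higher prime powers from $s$. Choose $\varphi$ as in (\ref{kernel}), with $0\le\varphi\le1$, equal to $1$ on $[-\frac34,\frac34]$ and supported in $[-\frac9{10},\frac9{10}]$. By \textbf{Lemma \ref{conv}},
\begin{equation}\label{sphi}
s^\varphi=R_1+R_2+O(T^{-1})\qquad(T_0/2\le t\le2T),
\end{equation}
where
\[
R_1(t)=\sum_{p>T^\eta}b_p(p^{it}-p^{-it}),\qquad |b_p|\le\frac1{2\pi\sqrt p},
\]
and $R_2$ is the contribution of the prime powers $p^m>T^\eta$ with $m\ge2$. Trivially $R_2\ll L$, and $\|R_2\|=o(1)$ by \textbf{Lemma \ref{mv}}. So it is enough to prove the lemma with $s_0=s-R_2$ in place of $s$.

Next write $e^{i\pi y}=VU$, where
\[
V=e^{i\theta+iX},\qquad X=\pi P-\sum_{l<J}X_l .
\]
The polynomial $X$ contains the primes up to $T^{\eta2^{-J}}$ and some higher prime powers. It is large, but it varies slowly: as in (\ref{DkP}), $\|X'\|=\{\frac12\eta2^{-J}+o(1)\}L$, and the same holds for any translate of $X'$.

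Fix an even smooth function $\psi$, supported in $[-1,1]$, with $\psi(0)=1$ and with non-negative Fourier transform; then $|\psi|\le1$. Let $\kappa$ be the kernel (\ref{kernel}) belonging to $\psi(\xi/\delta)$. Thus $\kappa\ge0$, $\int\kappa=1$ and $\int|u|\kappa(u)\,du\ll(\delta L)^{-1}$. Define
\[
\widetilde V(t)=\int V(t+u)e^{-iuL/2}\kappa(u)\,du,
\]
so that $|\widetilde V|\le1$. One has
\[
\left|V(t+u)e^{-iuL/2}-V(t)\right|\le\left|\int_0^u\left\{\theta'(t+z)-\frac L2+X'(t+z)\right\}dz\right|.
\]
For $|u|\le1$ the norm of the right side is at most $\{2^{-J}+o(1)\}L|u|$, by (\ref{theta}). The range $|u|>1$ has $\kappa$-mass $o(1)$. Therefore $\|V-\widetilde V\|\ll2^{-J}/\delta+o(1)$. Replace $V$ by $\widetilde V$, and then replace $U$ by the polynomial $Q_1$ of \textbf{Lemma \ref{approx}}. Two applications of Cauchy's inequality give
\begin{equation}\label{reduce}
|\E(VUs_0)|\le|\E(\widetilde VQ_1s_0)|+0.0134\,\|s\|+O(2^{-J}/\delta)+o(1),
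\end{equation}
with an absolute implied constant.

The polynomial $Q_1$ has at most $T^{3/4}$ terms, so $\sum|a_r|\le2T^{3/8}$. Also $s_0(t)\ll T^{1/24}+\log(|t|+2)$. Hence the convolution may be moved from $V$ to $Q_1s_0$, with an error $o(1)$ from the ends of the range:
\begin{equation}\label{VG}
\E(\widetilde VQ_1s_0)=\E(VG)+o(1),
\end{equation}
where
\[
G(t)=\sum_ra_rr^{it}\int s_0(t-u)\,r^{-iu}e^{-iuL/2}\kappa(u)\,du .
\]

Put $\rho=\log r/L$, so that $-\frac12\le\rho\le\frac14-\delta$. The inner convolution multiplies $e^{i\xi Lt}$ by $\psi\{(\xi+\rho+\frac12)/\delta\}$. This vanishes unless $|\xi|\le\frac34$, and there $\varphi(\xi)=1$. So the inner integral is unaltered if $s$ is replaced by $s^\varphi$. By (\ref{sphi}) and the rapid decay of $\kappa$, uniformly on $[T_0,T]$,
\begin{equation}\label{G}
G(t)=\sum_r\sum_{p>T^\eta}\sum_\pm\pm a_rb_p\,\psi\left(\frac{\rho+\frac12\pm\log p/L}{\delta}\right)(rp^{\pm1})^{it}+o(1).
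\end{equation}

The rationals $rp^{\pm1}$ in (\ref{G}) are distinct, since $r$ involves no prime exceeding $T^\eta$. In any non-zero term with $r=a/b$ one has $p\le T^{1/2+\delta}a/b$, and so
\[
abp\le a^2T^{1/2+\delta}\le T^{1-\delta}.
\]
Thus \textbf{Lemma \ref{mv}} applies. For each $r$ and each choice of sign, $\log p/L$ exceeds $\eta$ and lies in an interval of length $2\delta$. The sum of $1/p$ over such primes is at most $2\delta/\eta+o(1)$, uniformly in $r$. Consequently
\[
\|G\|^2\ll\delta\|Q_1\|_*^2+o(1)\ll\delta+o(1),
\]
again with an absolute implied constant. Since $|V|=1$, it follows from (\ref{reduce}) and (\ref{VG}) that
\[
|\E(se^{i\pi y})|\le0.0134\,\|s\|+O(\delta^{1/2}+2^{-J}/\delta)+o(1).
\]
Neither $s$ nor $y$ depends on $J$ or $\delta$. Letting $T\to\infty$, then $J\to\infty$, and then $\delta\to0$ proves the lemma.

The estimates can now be collected. By \textbf{Lemmas \ref{point}} and \textbf{\ref{corr}},
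\begin{equation}\label{master}
|\E\sgn Z|\le2.28\,(\E s^2-\E v^2)+|\E f(y)|+0.0268\,\|s\|+o(1).
\end{equation}
By (\ref{three}) the right side is at most
\[
2.28\times0.1376+0.005+0.0268\times0.47+o(1)<0.3315 .
\]
Since $\mu_+(T)-\mu_-(T)=\E\sgn Z+o(1)$ and $\mu_+(T)+\mu_-(T)=1$, this establishes
\begin{Thm}\label{t2}
Assume the Riemann hypothesis. For sufficiently large $T$, each of the sets
\[
\{0<t\le T:\ Z(t)>0\}\qquad\text{and}\qquad\{0<t\le T:\ Z(t)<0\}
\]
has measure greater than $0.334T$.
\end{Thm}

The argument also makes good use of Montgomery's conjecture, should that be assumed. If $F(\alpha)=1+o(1)$ uniformly on bounded subintervals of $[1,\infty)$, then $I(T)=1+o(1)$, the tail of the integral being controlled by (\ref{tri}). \textbf{Lemma \ref{var}} then gives $\E s^2\le0.1766$, and the right side of (\ref{master}) is less than $0.233$. This gives
\begin{Thm}\label{t3}
Assume the Riemann hypothesis, and that $F(\alpha)=1+o(1)$ uniformly on bounded subintervals of $[1,\infty)$. Then $\mu_\pm(T)>0.38$ for sufficiently large $T$.
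\end{Thm}

\section{Concluding Remarks}

By (\ref{sign}), \textbf{Theorem \ref{t2}} says that the even-numbered and the odd-numbered gaps between zeroes have total lengths within a factor of two of one another. Multiple zeroes are allowed for, and count as gaps of length zero.

The constants have not been optimised, but no choice of parameters in this argument will give $\mu_\pm(T)\to\frac12$. Almost all of the loss is in the first term of (\ref{master}), where every failure of the Corrected Gram Law is treated as though its second-order effect favoured the same sign. These failures are expected to have positive density. A proof of the full conjecture along these lines would have to find cancellation among them.

\end{document}
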